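# Asymptotically optimal Tree Tensor Networks for a disordered quantum magnet in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce geodesic Tree Tensor Networks, whose geometry follows shortest paths through the weak couplings of a disordered system. We prove that they are asymptotically optimal for the two-dimensional quantum Ising model with Gaussian random bonds. At large field $h$ and large bond dimension $m$, the mean energy error per site of the best possible tree is $(\Gamma_*+o(1))\ln h/(32h^3\ln m)$, with $\Gamma_*$ fixed by a first-passage percolation problem. Our construction uses only the couplings, runs in polynomial time, and comes arbitrarily close to $\Gamma_*$. Every disorder-independent tree has an error more than $5.5$ times larger, and falls short even with bond dimension $m^{5.5}$. At arbitrary $h$ and $m$, we prove that adapting to the disorder improves any fixed tree by at least $c(h)/\ln m$ per site.

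## I. Introduction

Impurities and defects change the phases of quantum materials, and the resulting models can rarely be solved exactly [1]. Their numerical study requires large lattices and many realizations of the disorder. Tree Tensor Networks (TTNs) suit this task because they can be contracted exactly, also in two dimensions [2]. Their precision, however, depends on the shape of the tree, and a shape that works well for one sample may work poorly for another.

Several methods adapt the tree to the sample. The tensor-network strong-disorder renormalization group merges blocks according to their energy gaps or entanglement [3–5]. Ferrari, Magnifico and Montangero [6] merge them according to an effective area $\sum|\lambda_e|$, built from the couplings and corrected by a volume weight with exponent $\alpha$. For the two-dimensional random Ising model, they found numerically that $\alpha\approx2$ outperforms both the homogeneous and the fully self-assembled tree. Hikihara *et al.* [7] reconnect the tree during the optimization, guided by the entanglement. Most recently, Pineda-Jiménez, Scardicchio and Collura [8] annealed the site ordering of a matrix product state with a cost weighted by the squared couplings. To our knowledge, none of these methods is known to approach the best tree.

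On the analytical side, Ferris [9] argued that the error of a two-dimensional TTN decreases only logarithmically with $m$. Huang [10] proved a corresponding upper bound for projected entangled pair states under a Rényi area law. Barthel [11] bounded the accuracy of a given tree in terms of the entanglement of the target state. These results do not determine the best geometry or how much adaptation can gain.

In this work, we answer both questions for the model of Ref. [6], deep in its paramagnetic phase. We reduce the variational problem on an arbitrary tree to a classical problem about weighted cuts. We then solve that problem asymptotically with geodesics and the planar carving-width algorithm of Seymour and Thomas [12], which has previously been used to order tensor contractions [13]. The resulting tree is asymptotically at least as accurate as any other, including those of Refs. [3–8]. All results are analytical.

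Sec. II defines the model and the error. Sec. III relates energy and entanglement through a quadratic effective area, and Sec. IV describes the construction. Sec. V contains the main theorems, and Sec. VI discusses their scope. The supporting proofs are in the Appendices.

## II. Random-bond Ising model and variational error

On an open $L\times L$ lattice with $N=L^2$ sites, consider

$$H=-\sum_{e=\langle j,k\rangle}\lambda_e\,\sigma^x_j\sigma^x_k-h\sum_j\sigma^z_j ,\tag{1}$$

where the $\lambda_e$ are independent standard Gaussians. Let $E_0$ be the ground-state energy, and let $\mathbb E$ denote the disorder average.

A *tree* $T$ has the sites as leaves and internal nodes of degree three. We call its edges *links*, and the lattice edges *bonds*. Each link separates a set $A$ of sites from its complement, and $\partial A$ is the set of bonds between the two. A TTN of bond dimension $m$ is a state with Schmidt rank at most $m$ across every link. The error per site of the best normalized TTN $\varphi$ on $T$ is

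$$\Delta_T(m)=\frac1N\Big(\min_\varphi\langle H\rangle_\varphi-E_0\Big).$$

Two scales will appear throughout:

$$B=\frac{8h^2\ln m}{\ln h},\qquad u=\frac1{4hB}=\frac{\ln h}{32\,h^3\ln m}.$$

Except in Theorem 2, we work in the limit

$$h\to\infty,\qquad \frac{\ln m}{(\ln h)^2}\to\infty,\qquad \ln\ln m=h^{o(1)},\qquad \frac LB\to\infty .\tag{2}$$

This includes, for example, $\ln m=h^a$ for every fixed $a>0$. Auxiliary parameters, such as a small $\eta>0$, are held fixed in this limit. The letter $C$ denotes absolute constants that may change from line to line.

Put $K=\ln B$, so that $K\to\infty$ and $K=h^{o(1)}$. Setting to zero the couplings with $|\lambda_e|>K$ changes $\Delta_T$, simultaneously for all $T$, by a quantity of mean $O(e^{-K^2/2})=o(u)$. It leaves a given box of side $O(B)$ untouched with probability $1-o(1)$. In the limit (2) we therefore assume $|\lambda_e|\le K$.

## III. Entanglement budget: the quadratic effective area

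Perturbation theory suggests the following picture. Suppose that a state retains only a fraction $t_e$ of the coupling on bond $e$. It then contains a pair of flipped spins there with amplitude $t_e\lambda_e/4h$. This costs an energy $\lambda_e^2(1-t_e)^2/4h$, and contributes about $(t_e\lambda_e/4h)^2\ln h^2$ to the entropy of any cut through $e$. A link should therefore support an effective area $\sum_{\partial A}\lambda_e^2t_e^2$ up to $B$.

The next two propositions, proved in Appendix A, establish this picture with matching constants. They use the regularized weights

$$w^-_e=\lambda_e^2\,\mathbf 1[\lambda_e^2>\eta],\qquad w^+_e=\lambda_e^2+\eta .$$

**Proposition 1.** For large $h$, every realization and every tree $T$ admit factors $t_e\in[0,1]$ such that

$$\sum_{e\in\partial A}w^-_et_e^2\le(1+C\eta)B\ \text{ for every link},\qquad \sum_ew^-_e(1-t_e)^2\le(1+C\eta)\,4hN\Delta_T(m).$$

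**Proposition 2.** Fix an integer $J$, and tile the lattice with boxes of side $O(B)$. Let $T$ be obtained by joining trees on the single boxes. Let $t_e\in\{0,1\}\cup[1/J,1-1/J]$ vanish on all bonds between boxes. If $\sum_{\partial A}w^+_et_e^2\le(1-\eta)B$ for every link, then

$$4hN\Delta_T(m)\le\sum_ew^+_e(1-t_e)^2+o(N/B),$$

uniformly in the realization.

## IV. Geodesic Tree Tensor Networks

For nonnegative bond weights $p$ on a $D\times D$ box, the *carving width* is

$$\mathrm{cw}(p)=\min_T\ \max_{\text{links}}\ \sum_{e\in\partial A}p_e .$$

On a planar graph, it can be computed in polynomial time together with an optimal tree [12]. Sec. III leads us to the classical problem

$$Q(w,b)=\min\Big\{\sum_ew_e(1-t_e)^2:\ 0\le t_e\le1,\ \ \mathrm{cw}(t^2w)\le b\Big\}.\tag{3}$$

We call the sum in Eq. (3) the *cost* of $t$. The remaining difficulty is to choose $t$.

Rescale the box to the unit square. Its inner faces then sit at the interior points of $(\mathbb Z/D)^2$, and all boundary points represent the outer face. We identify each point of the square with a nearest face. A dual path moves from face to face and pays $p_e$ to cross the bond $e$. Let $d_p$ be the resulting distance, and call a shortest dual path a *geodesic*.

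A *pattern* is a finite list of rational triples $(x_i,y_i,t_i)$, with $x_i,y_i\in[0,1]^2$ and $t_i\in[0,1]$. Given weights $w$, draw a $w$-geodesic from $x_i$ to $y_i$ for each $i$. The pattern *generates* factors as follows: $t_e$ is the least $t_i$ among the geodesics that cross $e$, and $t_e=1$ if none does.

For fixed parameters $\eta,\kappa',J$, the geodesic tree $T_{\rm geo}$ is built in five steps.

1. Tile the lattice with boxes of side $D=\lfloor(1-\eta)B/\kappa'\rfloor$, and set $t_e=0$ between boxes.
2. In each complete box, list the factors generated from $w^+$ by all patterns with at most $J$ triples and denominators at most $J$.
3. In every box, add two fallback candidates. One is $t\equiv0$. The other has $t=0$ between horizontal strips of height $\lfloor B/4\rfloor$, and $t=1$ elsewhere.
4. Among the candidates with $\mathrm{cw}(t^2w^+)\le(1-\eta)B$, choose one of least cost and compute an optimal tree for it.
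5. Join the trees of the boxes in any order.

The running time is $N\,\mathrm{poly}(B)$, and no tensor is computed. The number of patterns does not depend on $h$, $m$ or $L$.

So few candidates suffice because carving width depends only on the large-scale dual geometry. The three lemmas below are proved in Appendix B.

**Lemma 1.** If $d_p\le d_{p'}+\delta$ for all pairs of faces, then $\mathrm{cw}(p)\le\mathrm{cw}(p')+2\delta+4\max_ep_e$.

For a norm $\nu$ on $\mathbb R^2$, let $d_\nu$ be the distance it induces on the unit square with the boundary collapsed to a point. A sequence of weights $w_D$, on boxes of diverging side $D$, is *$\nu$-regular* if

$$\max_e w_{D,e}=o(D),\qquad \sup_{x,y}\big|d_{w_D}(x,y)/D-d_\nu(x,y)\big|\to0 .$$

For a norm that admits such sequences, take the infimum over all of them and define

$$f_\nu(\kappa)=\inf\ \liminf_{D\to\infty}\frac{Q(w_D,\kappa D)}D,\qquad \Gamma[\nu]=\liminf_{\kappa\to0}\ \kappa f_\nu(\kappa).\tag{4}$$

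**Lemma 2.** Let $\nu\le\nu'$, $\kappa'>\kappa>0$, $\eta>0$ and $f_{\nu'}(\kappa)<\infty$. There is a single pattern such that, for every $\nu$-regular sequence and all large $D$, the generated factors satisfy

$$\mathrm{cw}(t^2w_D)\le\kappa'D,\qquad \sum_ew_{D,e}(1-t_e)^2\le(f_{\nu'}(\kappa)+\eta)D .$$

Lemma 2 and the identity $Q(sw,sb)=sQ(w,b)$ imply

$$\nu\le\nu'\ \Rightarrow\ \Gamma[\nu]\le\Gamma[\nu'],\qquad \Gamma[s\nu]=s^2\,\Gamma[\nu].\tag{5}$$

Unit weights are regular for the $\ell^1$ norm. Random weights are governed by first-passage percolation.

**Lemma 3.** The weights $\lambda^2$ and $w^\pm$ satisfy the two regularity conditions in probability, for deterministic norms $\nu_*$ and $\nu^\pm$. These obey $\nu^-\le\nu_*\le\nu^+\le(1+C\eta)\nu^-$. With $\mu=\nu_*(1,0)$,

$$\tfrac12\mu\|x\|_1\le\nu_*(x)\le\mu\|x\|_1,\qquad 0<\mu\le1-1/\sqrt3 .$$

Every subsequence of the random weights thus has a further subsequence that is almost surely regular. This allows us to apply Eq. (4) and Lemma 2 to them with probability tending to one.

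## V. Results

Set $\Gamma_*=\Gamma[\nu_*]$ and $\Gamma_0=\Gamma[\ell^1]$.

**Theorem 1.** In the limit (2), the following hold.

(a) The best tree, chosen separately for each realization, has $\ \mathbb E\min_T\Delta_T(m)=(\Gamma_*+o(1))u$.

(b) For every $\varepsilon>0$ there are fixed $\eta,\kappa',J$ such that $\ \mathbb E\,\Delta_{T_{\rm geo}}(m)\le(\Gamma_*+\varepsilon+o(1))u$.

(c) The best disorder-independent tree has $\ \min_T\mathbb E\,\Delta_T(m)=(\Gamma_0+o(1))u$.

(d) The constants satisfy $\frac1{16}\le\Gamma_0\le1$ and $\frac14\mu^2\Gamma_0\le\Gamma_*\le\mu^2\Gamma_0$. In particular, $\Gamma_0/\Gamma_*>5.59$.

The minimum in (a) includes the adaptive-weighted trees for every $\alpha$, trees optimized with knowledge of the exact ground state, and matrix product states in any ordering. In (c) the tensors still adapt to the sample, and only the geometry is fixed. Since $u\propto1/\ln m$, for small $\varepsilon$ the geodesic tree at bond dimension $m$ is more accurate than every fixed tree at bond dimension $m^{5.5}$.

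**Proof.** We use one standard geometric fact:

(G) Every tree has a link that splits a given $s\times s$ box ($s\ge2$) in a ratio between $1{:}2$ and $2{:}1$. By the isoperimetric inequality of the grid [14], this link cuts at least $s$ bonds of the box.

*Part (d).* Take unit weights and a budget $b=\kappa D$. Cut the box into strips of height $\lfloor b\rfloor-1$, and order each strip column by column along a chain. This is feasible in Eq. (3), so $f_{\ell^1}(\kappa)\le1/\kappa$ and $\Gamma_0\le1$. By scaling and Lemma 2, all the functions $f_\nu$ that we use are finite.

Conversely, consider a sub-box of side $s=\lfloor4b\rfloor$. On the cut given by (G) we have $\sum t_e^2\le b$. The triangle inequality gives $\sum(1-t_e)^2\ge(\sqrt s-\sqrt b)^2=(1+o(1))b$. Summing over disjoint sub-boxes,

$$Q(1,\kappa D)/D\ge\kappa\lfloor1/(4\kappa)\rfloor^2-o(1).$$

Lemma 2 transfers this bound to $f_{\ell^1}$ at any smaller argument, so $\Gamma_0\ge1/16$. The remaining claims follow from Eq. (5), Lemma 3 and $(1-1/\sqrt3)^{-2}>5.59$.

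*Lower bound in (a).* Fix $\kappa$, and tile the lattice with boxes of side $D=\lceil(1+C\eta)B/\kappa\rceil$. Restricting the tree and the factors of Proposition 1 to a box gives a feasible point of Eq. (3). Hence, for every $T$,

$$(1+C\eta)\,4hN\Delta_T(m)\ge\sum_{\rm boxes}Q(w^-,\kappa D).$$

The right side does not depend on $T$. By Lemma 3 and Fatou's lemma,

$$\liminf\ \mathbb E\min_T\Delta_T/u\ge(1-C\eta)\,\kappa f_{\nu^-}(\kappa).$$

Now let $\kappa\to0$ and then $\eta\to0$. Eq. (5) and Lemma 3 give $\Gamma[\nu^\pm]\to\Gamma_*$.

*Part (b) and the upper bound in (a).* Choose a small $\kappa$ along a sequence realizing the lower limit in $\Gamma[\nu^+]$, and put $\kappa'=(1+\eta)\kappa$. Choose $J$ so that step 2 includes the pattern of Lemma 2 for $\nu=\nu'=\nu^+$. With probability $1-o(1)$, a complete box then has cost at most $(f_{\nu^+}(\kappa)+\eta)D$.

The exceptional boxes are negligible. Indeed, the strip candidate has a chain whose cuts contain at most $B/4+1$ retained bonds. By a Chernoff bound it is feasible except with probability $e^{-\Omega(B)}$, and its cost is a sum of $O(D)$ fixed weights. The selected cost divided by $D$ therefore has bounded second moment. The same estimate handles the incomplete boxes, which contain $o(N)$ sites.

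The bonds between boxes add a mean cost of at most $CD$ per box. Proposition 2 now gives

$$\limsup\ \mathbb E\,\Delta_{T_{\rm geo}}/u\le(1+C\eta)\,\kappa\,[f_{\nu^+}(\kappa)+C].$$

For small $\eta$ and $\kappa$, this is at most $\Gamma_*+\varepsilon$.

*Part (c).* Let $T$ be fixed, and let $t_e$ be the random factors of Proposition 1. Put $\bar w=\mathbb Ew^-_e\ge1-2\eta$ and $\bar t_e=\mathbb E[w^-_et_e]/\bar w$. By the Cauchy–Schwarz inequality,

$$\bar w\,\bar t_e^{\,2}\le\mathbb E[w_e^-t_e^2],\qquad \bar w(1-\bar t_e)^2\le\mathbb E[w_e^-(1-t_e)^2].$$

Thus Proposition 1 holds with the constant weights $1-2\eta$, the factors $\bar t_e$, and $\mathbb E\Delta_T$ in place of $\Delta_T$. The argument for (a) gives the lower bound $\Gamma_0$.

For the upper bound, run the construction on the constant weights $1+2\eta$. This produces a deterministic tree and deterministic factors. On each link, the mean of $\sum_{\partial A}w_e^+t_e^2$ is at most $(1-\eta)B(1+\eta)/(1+2\eta)$. By a Chernoff bound, all $O(D^2)$ links of a box meet the condition of Proposition 2 except with probability $e^{-\Omega(B)}$. In a box that fails, use $t\equiv0$ on the same tree. The estimate for (b) then applies, with $\Gamma_0$ in place of $\Gamma_*$. ∎

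A weaker advantage persists in every phase and at every bond dimension. It is proved in Appendix C.

**Theorem 2.** For every $h>0$ there is $c(h)>0$ with the following property. Let $m\ge2$ and $L\ge(\ln m)/c(h)$. For every disorder-independent tree $T$, a tree $T'$ can be computed in polynomial time from $T$ and the couplings such that

$$\mathbb E\,\Delta_{T'}(m)\le\mathbb E\,\Delta_T(m)-\frac{c(h)}{\ln m}.$$

## VI. Conclusions

We have determined the asymptotic precision of the best TTN for a two-dimensional disordered magnet, and given a polynomial-time construction that approaches it. In the limit (2), the couplings alone suffice to choose the tree. Adaptation reduces the error by a factor between $\mu^{-2}$ and $4\mu^{-2}$, where $\mu$ is the first-passage time constant of the squared couplings. No tree changes the $1/\ln m$ law.

The results have limits. Theorem 1 is asymptotic and makes no quantitative prediction at the fields and bond dimensions simulated in Ref. [6]. Theorem 2 covers those fields and bond dimensions on sufficiently large lattices, but with an unspecified constant. We give neither closed forms for $\Gamma_*$ and $\Gamma_0$ nor explicit values of $\kappa'$ and $J$. Both theorems concern the variational optimum on a tree, and do not address the convergence of a sweeping algorithm. Whether any greedy merging rule attains $\Gamma_*$ remains open.

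## Appendix A: Proofs of Propositions 1 and 2

### 1. Perturbative input

Let $n_j=(1-\sigma_j^z)/2$, let $a_j$ lower $n_j$, and write $a_X^\dagger=\prod_{j\in X}a_j^\dagger$. Put $\gamma=K/h$, so that $hK\gamma^2\to0$. Consider

$$H'=\sum_j\omega_jn_j-\sum_{e=\langle j,k\rangle}\big[\lambda_e\sigma_j^x\sigma_k^x+y_e(a_ja_k+a_j^\dagger a_k^\dagger)\big],$$

with $h\le\omega_j\le2h$ and $|\lambda_e|,|y_e|\le K$. Up to a constant, $H$ is the case $\omega_j=2h$, $y=0$.

We use the Kirkwood–Thomas expansion [15] as established by Bravyi, DiVincenzo and Loss [16, Secs. 2–4]. When $\gamma$ is below an absolute constant, the ground state of $H'$ is unique and proportional to

$$\Psi=\exp\Big(\sum_{p\ge1}\sum_Xc_{X,p}\,a_X^\dagger\Big)|0\rangle,\qquad \max_j\sum_{X\ni j}|c_{X,p}|\le(C\gamma)^p .\tag{A1}$$

The coefficient $c_{X,p}$ vanishes unless $X$ lies in a set of at most $p+1$ sites connected by nonzero interactions. At first order only bonds occur, with $c_{e,1}=(\lambda_e+y_e)/(\omega_j+\omega_k)$.

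Take any vector of the form (A1), possibly with complex coefficients, whose first order is supported on bonds. Write $c_X=\sum_pc_{X,p}$. The creation operators commute and square to zero, so

$$a_j\Psi=\sum_{X\ni j}c_X\,a^\dagger_{X\setminus j}(1-n_j)\Psi .$$

Thus $\|a_j\Psi\|\le C\gamma\|\Psi\|$.

Now apply $a_k$ for a bond $e=\langle j,k\rangle$. The term $X=e$ gives $c_e(1-n_j)(1-n_k)\Psi$. Larger sets containing $e$ have total coefficient $O(\gamma^2)$. In the remaining terms $a_k$ commutes through to $\Psi$, so they also contribute $O(\gamma^2)\|\Psi\|$. The normalized expectations therefore satisfy

$$\langle n_j\rangle,\ \langle a_j^\dagger a_k\rangle=O(\gamma^2),\qquad \langle a_X\rangle=O(\gamma),\qquad \langle a_ja_k\rangle=c_{e,1}+O(\gamma^2).\tag{A2}$$

For $\omega_j=2h$, the Hellmann–Feynman theorem gives

$$\frac{\partial E_0}{\partial\lambda_e},\ \frac{\partial E_0}{\partial y_e}=-\frac{\lambda_e+y_e}{2h}+O(\gamma^2).\tag{A3}$$

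### 2. Proof of Proposition 1

Let $\varphi$ be an optimal TTN on $T$. Put $\mathcal E=\langle H\rangle_\varphi-E_0$ and $g_e=4h\,\mathrm{Re}\langle a_ja_k\rangle_\varphi$.

*Energy.* Use $\varphi$ as a trial state for $H'$ with $\omega_j=2h$. Integrating Eq. (A3) along $y$ gives

$$4h\mathcal E\ge\sum_e\big[2y_e(g_e-\lambda_e)-y_e^2-Ch\gamma^2|y_e|\big].$$

Call a bond *strong* if $\lambda_e^2>\eta$. For strong bonds, let $s_e$ be $g_e/\lambda_e$ clipped to $[0,1]$. Choose $y_e=-\lambda_e(1-s_e)$ on strong bonds with $s_e\le1-\eta$, and $y_e=0$ elsewhere. Then $y_e(g_e-\lambda_e)\ge y_e^2$, and each nonzero $|y_e|$ is at least $\eta^{3/2}$. Hence

$$\sum_ey_e^2\le(1+o(1))\,4h\mathcal E .\tag{A4}$$

Next let $R=\{j:\langle n_j\rangle_\varphi>K\gamma^2\}$. By Eq. (A2), the ground energy of $H-h\sum_{j\in R}n_j$ is at least $E_0-Ch\gamma^2|R|$. Using $\varphi$ as a trial state again gives $\mathcal E\ge hK\gamma^2|R|/2$. The bonds touching $R$ therefore have

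$$\sum\lambda_e^2\le4K^2|R|\le8h\mathcal E/K.\tag{A5}$$

Set $t_e=0$ if $e$ is not strong, touches $R$, or has $s_e<\eta$. On the other bonds, set $t_e=1$ if $s_e>1-\eta$, and $t_e=s_e$ otherwise. Eqs. (A4) and (A5) give the asserted cost bound. Moreover,

$$t_e>0\ \Rightarrow\ |g_e|\ge\eta^{3/2}\ \text{ and }\ |\lambda_e|t_e\le|g_e|/(1-\eta).\tag{A6}$$

*Entanglement.* Fix a link, and let $F=\{e\in\partial A:t_e>0\}$. Measure the occupations $n_j$ in $\varphi$, with distribution $P$. Let $U$ and $V$ be the outcomes at the endpoints of $F$ inside and outside $A$. Holevo's bound gives $I(U{:}V)\le S(\rho_A)\le\ln m$ for their mutual information.

Order the endpoints on each side. Let $\pi_j$ be the conditional probability of $n_j=1$ given the earlier outcomes on the same side, and put $\delta=h^{-2+\eta}$. For $e=\langle j,k\rangle\in F$, let $G_e$ be the event that

- $\pi_j,\pi_k\le\delta$, and
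- the far endpoint of every other bond of $F$ that touches $e$ is unoccupied.

This event does not depend on $n_j$ or $n_k$. No endpoint of $F$ lies in $R$, so Markov's inequality gives $P(G_e^c)\le CK\gamma^2/\delta=h^{-\eta+o(1)}$.

Let $q_e=P(G_e,\ n_j=n_k=1)$. Expand $\langle a_ja_k\rangle_\varphi$ in the occupation basis, and apply the Cauchy–Schwarz inequality separately on $G_e$ and its complement. This gives

$$|g_e|\le4h\sqrt{q_e}+4h\sqrt{P(G_e^c)\,K\gamma^2}=4h\sqrt{q_e}+o(1).\tag{A7}$$

Let $Z$ count the bonds of $F$ for which $G_e$ holds and $n_j=n_k=1$. These bonds form a matching. Under the product $P_U\times P_V$ of the marginals, all bonds of a given matching $S$ are counted with probability at most $\delta^{2|S|}$, by successive conditioning on each side. With $e^\beta=h^{2-3\eta}$, it follows that

$$\langle e^{\beta Z}\rangle_{P_U\times P_V}\le\sum_S(e^\beta\delta^2)^{|S|}\le\exp\big(|F|h^{-2-\eta}\big).$$

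The Gibbs variational inequality $\beta\langle Z\rangle_P\le I(U{:}V)+\ln\langle e^{\beta Z}\rangle_{P_U\times P_V}$ now yields

$$16h^2\sum_{e\in F}q_e\le\frac B{1-3\eta/2}+o(1)|F| .$$

By Eqs. (A6) and (A7), $16h^2q_e\ge(1-o(1))g_e^2$ and $|F|\le\eta^{-3}\sum_Fg_e^2$. Thus $\sum_Fg_e^2\le(1+C\eta)B$, and Eq. (A6) gives the asserted bound on the link. ∎

### 3. Proof of Proposition 2

*Energy.* Let $\Psi$ be the ground state for the couplings $t_e\lambda_e$. It is a product over boxes. By Eqs. (A2) and (A3),

$$\langle H\rangle_\Psi-E_0=\frac1{4h}\sum_e\lambda_e^2(1-t_e)^2+O(K\gamma^2)\sum_e(1-t_e).$$

Each $1-t_e$ is zero or at least $1/J$. For large $h$, the right side is therefore at most $\sum_ew_e^+(1-t_e)^2/4h$. It remains to compress $\Psi$ inside each box, so from now on $\Psi$ denotes the state of one box.

*Schmidt tail.* Fix a link. Let $\ell$ count its cut bonds with $t_e\ne0$, and put $k_0=\ln m/(2\ln h)=B/(16h^2)$. The hypothesis gives

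$$\ell\le J^2B/\eta,\qquad k_A:=\sum_{e\in\partial A}c_{e,1}^2\le(1-\eta)k_0 .$$

Call $(X,p)$ *crossing* if $c_{X,p}\ne0$ and $X$ meets both sides. The connected set containing $X$ must then include one of the $\ell$ bonds. There are thus at most $\ell C^p$ crossing pairs of order $p$, and their coefficients have total modulus at most $\ell(C\gamma)^p$.

Multiply each crossing coefficient by $z^p$, and call the resulting vector $\Psi(z)=\sum_nz^n\Psi_n$. For $|z|\le2$, Eq. (A2) still applies. Along a straight path in $z$,

$$d\ln\|\Psi(z)\|^2=2\,\mathrm{Re}\sum_{\rm crossing}c_{X,p}\langle a_X^\dagger\rangle\,d(z^p)=k_A\,d|z|^2+O(\ell\gamma^3)|dz| .$$

Since $\ell\gamma^3=o(k_0)$, we obtain

$$\|\Psi(z)\|^2=\|\Psi\|^2\exp\big[(|z|^2-1)k_A+o(k_0)\big].$$

Take $\rho=(1-\eta/2)/(1-\eta)$ and $n_0=(1-\eta/2)k_0$. Cauchy's estimate on the circle $|z|^2=\rho$ gives

$$\sum_{n>n_0}\frac{\|\Psi_n\|}{\|\Psi\|}\le\exp\Big[-\tfrac12(1-\eta)k_0(\rho\ln\rho-\rho+1)+o(k_0)\Big]\le e^{-c_\eta k_0},$$

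with $c_\eta>0$.

*Rank.* The noncrossing terms in Eq. (A1) generate a product vector across the link, and each $a_X^\dagger$ is a product operator. Hence $\sum_{n\le n_0}\Psi_n$ is a sum of product vectors, one for each collection of crossing pairs with total order at most $n_0$. The number of these collections is at most

$$h^{2n_0}\prod_{\rm crossing}(1+h^{-2p})\le\exp\big[2n_0\ln h+C\ell/h^2\big]=m^{1-\eta/2}e^{O(k_0)}\le m .$$

The Schmidt weight beyond rank $m$ is therefore at most $e^{-2c_\eta k_0}$ on every link.

*Compression.* The hierarchical singular value decomposition [17] produces a vector of rank at most $m$ on all links simultaneously. Its squared distance from the normalized state is at most the sum of the discarded weights, which is $O(B^2)e^{-2c_\eta k_0}$. Each term of $H$ involves at most two boxes, so the energy per site changes by $O(hB)e^{-c_\eta k_0}$. This is $o(u)$, because $k_0/\ln B\to\infty$ in the limit (2). ∎

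## Appendix B: Proofs of the geometric lemmas

### 1. Proof of Lemma 1

We use Theorem 4.1 of Ref. [12]. For a connected plane graph with at least two vertices and nonnegative integer weights, $\mathrm{cw}(p)\ge k$ holds if and only if one of two things occurs. Either the bonds at some site have total weight at least $k$, or there is an *antipodality* of range at least $k$.

Such an antipodality assigns a nonempty subgraph $\mathcal A(e)$ to each bond and a nonempty set of sites $\mathcal A(r)$ to each face, subject to three conditions:

1. $\mathcal A(e)$ contains no endpoint of $e$.
2. If $e$ borders $r$, then $\mathcal A(r)$ lies in $\mathcal A(e)$ and meets each of its components.
3. Every closed dual walk that crosses both $e$ and a bond of $\mathcal A(e)$ has $p$-length at least $k$.

Only the third condition involves the weights.

By scaling and continuity we may assume integer data. Put $k=\mathrm{cw}(p)$. There is nothing to prove if $k\le4\max p$, so suppose that an antipodality of range at least $k$ exists.

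Take a bond $e'$ of $\mathcal A(e)$, and faces $x$ and $y$ bordering $e$ and $e'$. Consider the closed walk that follows a geodesic from $x$ to $y$ and back, and crosses each of the two bonds twice. It shows that $k\le2d_p(x,y)+4\max p$.

Any closed walk crossing both bonds visits $x$ and $y$. Its $p'$-length is therefore at least $2d_{p'}(x,y)\ge k-4\max p-2\delta$. The same antipodality thus has at least this range for $p'$, which proves the lemma. ∎

### 2. Proof of Lemma 2

The reduction to paths between finitely many points is in the spirit of planar approximation schemes [18].

Fix $\delta<(\kappa'-\kappa)/10$ and a finite $\delta$-net $\mathcal N$ for $d_{\nu'}$. Choose a $\nu'$-regular sequence $w'$, on boxes of side $D_0$, along which $Q(w',\kappa D_0)/D_0\le f_{\nu'}(\kappa)+\eta/2$. Below, $o(1)$ refers to $D\to\infty$ followed by $D_0\to\infty$, at fixed $\delta$. At the end we fix one sufficiently large $D_0$.

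*Extracting the pattern.* Let $t^0$ be optimal for $Q(w',\kappa D_0)$, and put $p^0=(t^0)^2w'$. Join all pairs of points of $\mathcal N$ by $p^0$-geodesics. Break ties by a generic infinitesimal perturbation, so that any two geodesics meet in at most one subpath.

Their union splits into edge-disjoint segments, such that each geodesic is a concatenation of segments. The number of segments is bounded in terms of $|\mathcal N|$ alone.

Let segment $i$ have endpoints $x_i,y_i$, $w'$-length $W_i$ and $p^0$-length $t_i^2W_i$. This defines $t_i\in[0,1]$, with $t_i=0$ if $W_i=0$. The triangle inequality in $\ell^2(w')$ gives

$$\sum_iW_i(1-t_i)^2\le Q(w',\kappa D_0).$$

The triples $(x_i,y_i,t_i)$ form our pattern. The final inequalities will have slack, so the $t_i$ can be perturbed to rational values.

*Cost.* Apply the pattern to a $\nu$-regular sequence $w_D$. Put $R=D/D_0$ and $p=t^2w_D$. Regularity and $\nu\le\nu'$ show that the $i$th new geodesic has $w_D$-length at most $RW_i+o(D)$. The cost is therefore at most $R\,Q(w',\kappa D_0)+o(D)$, as required.

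Concatenating the new geodesics gives $d_p\le R\,d_{p^0}+o(D)$ between net points. Since $p\le w_D$ and $p^0\le w'$, moving arbitrary points to the net gives

$$d_p(x,y)\le R\,d_{p^0}(x,y)+(4\delta+o(1))D\quad\text{for all }x,y.\tag{B1}$$

*Width.* To apply Lemma 1, we transfer $p^0$ to the larger box. Divide that box into $D_0\times D_0$ rectangular blocks with sides $\lfloor R\rfloor$ or $\lceil R\rceil$. Give a bond between two blocks the weight $p'$ of the corresponding bond in $p^0$. Give every bond inside a block the weight $p'=M:=3\max w'=o(D_0)$.

In an optimal tree for $p^0$, replace each leaf by a chain that runs through its block row by row. The old links have weight at most $\lceil R\rceil\kappa D_0$, and the new ones have weight $O(RM)$. Hence $\mathrm{cw}(p')\le(\kappa+o(1))D$.

A dual path that crosses the interior of a block in $s$ steps can be rerouted along its perimeter in at most $3s$ steps. This does not increase its $p'$-length. The perimeters form a subdivision of the coarse dual graph, so

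$$d_{p'}\ge\lfloor R\rfloor\,d_{p^0}-O(RM),$$

where the error accounts for moving the endpoints to block corners. Together with Eq. (B1), this gives $d_p\le d_{p'}+(4\delta+o(1))D$. Lemma 1 yields $\mathrm{cw}(p)\le(\kappa+8\delta+o(1))D\le\kappa'D$. ∎

### 3. Proof of Lemma 3

We use the shape theorem [19]. For independent, identically distributed nonnegative weights on $\mathbb Z^2$, with finite second moment and an atom at zero of mass below $1/2$, there is a norm $\nu$ such that the passage time obeys $\tau(0,x)=\nu(x)+o(|x|)$ almost surely. This norm has the symmetries of the lattice.

Apply the theorem at each point of a finite net and use the triangle inequality. It follows that $\tau(x,y)=\nu(x-y)+o(D)$ in probability, uniformly over a box of side $D$. The distance $d_w(x,y)$ is the smaller of $\tau(x,y)$ and the sum of the passage times from $x$ and $y$ to the boundary. The largest weight is $O(\ln D)$ in probability. This proves regularity.

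Choose $\eta_0>0$ with $\Pr(\lambda^2\le\eta_0)\le1/100$. On a given self-avoiding path of $n$ steps, at least half the bonds have $\lambda^2\le\eta_0$ with probability at most $2^n10^{-n}$. There are at most $4\cdot3^{n-1}$ such paths from the origin. By the Borel–Cantelli lemma, all sufficiently long ones have $w^-$-length at least $\eta_0n/2$ whenever $\eta\le\eta_0$. Since $w^-\le\lambda^2\le w^+\le w^-+2\eta$, we obtain

$$\nu^-\le\nu_*\le\nu^+\le(1+4\eta/\eta_0)\nu^- .$$

Symmetry and convexity give $\mu\|x\|_\infty\le\nu_*(x)\le\mu\|x\|_1$, which implies the stated comparison with $\ell^1$.

To bound $\mu$, we use a greedy path, a standard device [20]. Advance from one column to the next by the cheapest of three routes: right, up then right, or down then right. Successive advances use independent weights.

Each two-step route has an exponentially distributed length of mean $2$. The cheaper of the two is therefore an exponential variable $Y$ of mean $1$, and

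$$\mu\le\mathbb E\min(\lambda^2,Y)=1-\mathbb E\,e^{-\lambda^2}=1-1/\sqrt3 .\qquad∎$$

## Appendix C: Proof of Theorem 2

In this appendix the couplings are not truncated. For $1\le|\lambda_e|\le2$, the two-spin Hamiltonian $H_e=-\lambda_e\sigma_j^x\sigma_k^x-h(\sigma_j^z+\sigma_k^z)$ has a unique ground state, and this state is entangled.

For a two-spin state $\rho$, let $\epsilon(\rho)$ be its excess energy for $H_e$, and let $I_c(\rho)=S(\rho_k)-S(\rho)\ge-\ln2$. By compactness there are $\epsilon_0,i_0>0$, depending only on $h$, such that $\epsilon\le\epsilon_0$ implies $I_c\ge i_0$. With $b=\epsilon_0/(i_0+\ln2)$ and $a=bi_0$, every $\rho$ then satisfies

$$\epsilon(\rho)\ge a-b\,I_c(\rho).\tag{C1}$$

Tile the lattice with boxes of side $s$, and keep those in every second row and column. By (G), each kept box has a link of $T$ that cuts at least $s$ of its bonds. Select $s/C$ of these bonds at mutual distance at least two. This selection does not depend on the disorder.

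Call a selected bond a *dimer* if $1\le|\lambda_e|\le2$ and its at most six adjacent couplings have modulus at most $a/24$. This has probability at least some $q(h)>0$.

Let $\varphi$ be an optimal TTN on $T$, and consider the $n$ dimers of one box, each with $j$ on the same side of the link. Measuring all other spins shows that their joint state is a mixture of pure states of Schmidt rank at most $m$. Conditional entropy is concave and subadditive, so $\sum_eI_c(\rho_e)\le\ln m$. Eq. (C1) gives

$$\sum_e\epsilon(\rho_e)\ge an-b\ln m .$$

Form $T'$ by detaching all dimer spins and reattaching each dimer as a pair of sibling leaves. Measure the dimer spins of $\varphi$ in the $\sigma^z$ basis, and replace each dimer by the ground state of $H_e$. Every outcome is a TTN on $T'$ of bond dimension at most $m$.

On average over the outcomes, the energy of each dimer falls by $\epsilon(\rho_e)$. The adjacent bond terms rise by at most $a/2$ per dimer, and all other terms are unchanged. Therefore

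$$N\big[\Delta_T(m)-\Delta_{T'}(m)\big]\ge\sum_{\rm kept\ boxes}\big(an/2-b\ln m\big).$$

Since $\mathbb E\,n\ge q(h)s/C$, taking $s$ to be a large $h$-dependent multiple of $\ln m$ makes the mean of each summand at least $b\ln m$. For $L\ge s$ there are at least $N/(Cs^2)$ kept boxes, which proves the theorem. ∎

## References

[1] T. Vojta, Annu. Rev. Condens. Matter Phys. **10**, 233 (2019).

[2] L. Tagliacozzo, G. Evenbly, and G. Vidal, Phys. Rev. B **80**, 235127 (2009).

[3] T. Hikihara, A. Furusaki, and M. Sigrist, Phys. Rev. B **60**, 12116 (1999).

[4] A. M. Goldsborough and R. A. Römer, Phys. Rev. B **89**, 214203 (2014).

[5] K. Seki, T. Hikihara, and K. Okunishi, Phys. Rev. B **102**, 144439 (2020); **104**, 134405 (2021).

[6] G. Ferrari, G. Magnifico, and S. Montangero, Phys. Rev. B **105**, 214201 (2022); arXiv:2111.12398.

[7] T. Hikihara, H. Ueda, K. Okunishi, K. Harada, and T. Nishino, Phys. Rev. Research **5**, 013031 (2023); Phys. Rev. B **112**, 134427 (2025).

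[8] J. Pineda-Jiménez, A. Scardicchio, and M. Collura, arXiv:2612.21194.

[9] A. J. Ferris, arXiv:1301.2608.

[10] Y. Huang, arXiv:1903.10048.

[11] T. Barthel, arXiv:2512.20215.

[12] P. D. Seymour and R. Thomas, Combinatorica **14**, 217 (1994).

[13] J. Jakes-Schauer, D. Anekstein, and P. Wocjan, arXiv:1908.11034; J. M. Dudek, L. Dueñas-Osorio, and M. Y. Vardi, arXiv:1908.04381.

[14] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[15] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[16] S. Bravyi, D. DiVincenzo, and D. Loss, Commun. Math. Phys. **284**, 481 (2008); arXiv:0707.1894.

[17] L. Grasedyck, SIAM J. Matrix Anal. Appl. **31**, 2029 (2010).

[18] S. Arora, M. Grigni, D. Karger, P. Klein, and A. Woloszyn, in *Proceedings of the Ninth ACM-SIAM Symposium on Discrete Algorithms* (1998), p. 33.

[19] J. T. Cox and R. Durrett, Ann. Probab. **9**, 583 (1981); H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Mathematics **1180** (Springer, 1986).

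[20] J. M. Hammersley and D. J. A. Welsh, in *Bernoulli, Bayes, Laplace Anniversary Volume* (Springer, 1965), p. 61; A. Auffinger, M. Damron, and J. Hanson, arXiv:1511.03262.
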